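# A universal mass oscillation bound and the Hadamard property of fermionic projector states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drago and Murro constructed states of the Dirac field under a weak or a strong modified mass oscillation hypothesis. We show that the inequalities in these hypotheses hold on every globally hyperbolic spacetime as soon as the integrals exist, and we find the optimal constant. In particular, the weak and strong mass oscillation properties of Finster and Reintjes are equivalent. We then prove that the Finster–Reintjes and Drago–Murro states are Hadamard on asymptotically ultrastatic backgrounds, with no smallness assumption. Finally, with a time cutoff and an auxiliary mass function, the Drago–Murro construction gives pure Hadamard states on every globally hyperbolic spin spacetime. An inequality along null geodesics governs which cutoffs work.

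## 1. Setting and results

### 1.1 Definitions

Let $(M,g)$ be a globally hyperbolic spin manifold of dimension $n\ge2$. Fix a splitting $M=\mathbb R\times\Sigma$, $g=N^2dt^2-h_t$, with Cauchy slices $\Sigma_t$ and future unit normal $\nu$. A *slab* is a set $\{a\le t\le b\}$.

Write $\bar\psi\phi$ for the indefinite spinor product. Clifford multiplication is symmetric for it, and $\gamma(v)^2=g(v,v)$. Let
$$D=i\gamma^j\nabla_j+B,$$
where $B$ is a smooth symmetric endomorphism field. The spin connection may be twisted by a unitary gauge connection.

For real $\mu\in C^\infty(M)$, let $\mathrm{Sol}_\mu$ be the space of smooth, spacelike compact solutions of $D\psi=\mu\psi$. Let $\mathcal H_\mu$ be its completion for the conserved scalar product $(\psi,\phi)_t=\int_{\Sigma_t}\bar\psi\gamma(\nu)\phi$.

**States.** Define $Ku\in\mathcal H_\mu$ for a test spinor $u$ by $(Ku,\psi)=\int_M\bar u\psi$. Up to a constant, $K$ is the causal propagator. An orthogonal projection $\Pi$ on $\mathcal H_\mu$ defines a pure quasi-free state [A] with two-point functions
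$$\lambda^+(u,v)=(Ku,\Pi Kv),\qquad \lambda^-(u,v)=(Ku,(1-\Pi)Kv).$$
Let $\mathcal N_\pm$ be the set of null covectors with $\mp\xi(\partial_t)>0$. We call $\Pi$ *Hadamard* if $\mathrm{WF}'(\lambda^\pm)\subset\mathcal N_\pm\times\mathcal N_\pm$. This is the usual condition [SV, GS].

The *state of* a self-adjoint operator is the state given by its spectral projection for $(0,\infty)$. Using $[0,\infty)$ instead changes nothing below.

**Mass oscillation [FR].** Fix a bounded open interval $I$ with $m_0=\inf I>0$, and a mass $\alpha\in I$. Let $\mathcal H^\infty$ consist of the families $\Psi=(\psi_m)_{m\in I}$, $\psi_m\in\mathrm{Sol}_m$, with Cauchy data in $C_c^\infty(\Sigma\times I)$. Let $\mathcal H$ be its completion for $\|\Psi\|^2=\int\|\psi_m\|^2dm$. Put
$$(T\Psi)_m=m\psi_m,\qquad p\Psi=\int\psi_m\,dm,\qquad \langle\Psi,\Phi\rangle=\int_M\overline{p\Psi}\,p\Phi .$$
Absolute convergence of the last integral is part of each of the four properties below.

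- **WMOP:** $|\langle\Psi,\Phi\rangle|\le C(\Psi)\|\Phi\|$ and $\langle T\Psi,\Phi\rangle=\langle\Psi,T\Phi\rangle$ on $\mathcal H^\infty$.
- **SMOP:** $|\langle\Psi,\Phi\rangle|\le C\int\|\psi_m\|\|\phi_m\|\,dm$ on $\mathcal H^\infty$.

Under SMOP, $\langle\Psi,\Phi\rangle=\int(\psi_m,\mathcal S_m\phi_m)\,dm$, where $\mathcal S_m$ is fixed by requiring a continuous integrand. The state of $\mathcal S_m$ is the *FP state*.

**The modified properties [DM].** Fix a smooth function $\rho(t)$ that vanishes at early times and equals $1$ at late times. After shifting $t$, assume $\rho=0$ for $t\le1$. The unitary Møller operator $R_\mu:\mathcal H_\alpha\to\mathcal H_\mu$ evolves early data with the mass $\tilde\mu=\alpha+\rho(\mu-\alpha)$ and returns the solution of mass $\mu$ with the resulting late data.

For $\varphi\in C_c^\infty(I)$ and $\psi\in\mathrm{Sol}_\alpha$, put $\iota\psi=(\varphi(m)R_m\psi)_m\in\mathcal H^\infty$. The following bounds are required for every $\varphi$.

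- **mWMOP:** $|\langle\iota\psi,\iota\phi\rangle|\le C(\varphi,\psi)\|\phi\|$.
- **mSMOP:** $|\langle\iota\psi,\iota\phi\rangle|\le C(\varphi)\|\psi\|\|\phi\|$.

The state of the operator $\mathfrak s$ defined by $(\psi,\mathfrak s\phi)=\langle\iota\psi,\iota\phi\rangle$ is the *mFP state*.

### 1.2 Previous results

Drago and Murro construct the mFP state under mSMOP. Under mWMOP they use a possibly unbounded operator and a Friedrichs extension [DM, Theorems 4.4, 4.5]. They verify mWMOP in Rindler space. Finster and Reintjes [FR] likewise develop separate theories for WMOP and SMOP.

The FP state is known to be Hadamard on several backgrounds with symmetry. These include ultrastatic spacetimes [FR], plane electromagnetic waves [FR2], de Sitter space [DFMR], Schwarzschild [FRö] and, in 2026, Reissner–Nordström [FK].

The best result we know without symmetry is that of Finster, Murro and Röken [FMR, Theorem 1.3]. It treats Minkowski space with
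$$\|B(t)\|_{C^2}\le\frac{C}{1+|t|^{2+\varepsilon}},\qquad \int\|\partial_t^kB\|_\infty dt<\infty\ \ \text{for all }k,\qquad \int\|B\|_\infty dt<\sqrt2-1. \tag{1}$$

Theorem 4.7 of [DM] states that the mFP state is Hadamard if SMOP holds and all FP states are Hadamard. Its proof interchanges a spectral projection with the mass integral, which is not valid for general operator families. We do not use that theorem.

Fewster and Lang [FL, Theorem 3.5] proved that a time cutoff in the spacetime inner product gives Hadamard states on ultrastatic slabs with compact slices. Gérard and Stoskopf [GS] proved that the *in* and *out* vacua are Hadamard on asymptotically static spacetimes of bounded geometry.

### 1.3 New results

**Theorem A.** For every $M$ and $B$ there are operators $0\le Q_t\le1$ on $\mathcal H$ such that, on $\mathcal H^\infty$,
$$\int_{a\le t\le b}\overline{p\Psi}\,p\Phi=2\pi\,(\Psi,(Q_b-Q_a)\Phi). \tag{2}$$
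Hence $|\langle\Psi,\Phi\rangle|\le2\pi\|\Psi\|\|\Phi\|$ whenever the left side exists. The constant is optimal. Moreover:

1. WMOP and SMOP are equivalent, and one can always take $C=2\pi$ in SMOP.
2. Both mWMOP and mSMOP are equivalent to the existence of the integrals $\langle\iota\psi,\iota\phi\rangle$. In that case $\|\mathfrak s\|\le2\pi\|\varphi\|_{L^2}^2$.

Thus the unbounded case in [DM] never occurs, and their Rindler example has mSMOP.

For the next theorem, suppose $N=1$ for large $t$. Identify the spaces $L^2(\Sigma_t)$ with one space $\mathfrak h$, using parallel transport along the $t$-lines and the square root of the volume ratio. Then $\gamma^0=\gamma(\nu)$ is constant, and the Dirac equation reads
$$i\partial_t\psi=(H_0(t)+m\gamma^0)\psi .$$
Call the future end *asymptotically ultrastatic* if there is a self-adjoint operator $A$ on $\mathfrak h$, with core $C_c^\infty$ and domain $\mathfrak h^1$, which anticommutes with $\gamma^0$ and satisfies:

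- **(E1)** $H_0(t)$ is smooth with values in $\mathcal L(\mathfrak h^1,\mathfrak h)$. In that norm, $H_0(t)\to A$ and $\int^\infty\|\partial_t^kH_0\|\,dt<\infty$ for all $k\ge1$.
- **(E2)** $V(t):=H_0\gamma^0+\gamma^0H_0=-B-\gamma^0B\gamma^0$ tends to $0$ in $\mathcal L(\mathfrak h)$.

The definition for the past end is the same, with its own $A$.

**Theorem B.** Suppose both ends are asymptotically ultrastatic. Then SMOP holds and
$$\mathcal S_m=2\pi\,(P_m^{\rm in}+P_m^{\rm out}-1), \tag{3}$$
where $P_m^{\rm in/out}$ are the asymptotic positive-energy projections. The FP state is Hadamard for every $m\in I$. The mFP state is Hadamard for every $\varphi\ne0$.

Here are two cases.

*Minkowski space.* It suffices that $\|B(t)\|_\infty\to0$ and $\int\|\partial_t^kB\|_\infty dt<\infty$ for $k\ge1$. This removes from (1) the smallness condition, the decay rate, the spatial derivatives and the integrability of $B$.

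*Curved space.* Take the untwisted operator with $B=0$. At each end, let $h_\infty$ be complete with scalar curvature bounded below. It suffices that $h_t\to h_\infty$ and $\int\|\partial_t^kh_t\|\,dt<\infty$ for $k\ge1$, both in the uniform $C^1$ norm of $h_\infty$. Nothing beyond global hyperbolicity is required between the ends.

To check the second case, take for $A$ the Dirac operator of $h_\infty$. Parallel frames are images of $h_\infty$-frames under the solution of $\mathsf b'=-\frac12h^{-1}h'\mathsf b$, $\mathsf b(\infty)=1$. The coefficients of $H_0(t)-A$ are smooth functions of $(\mathsf b,\nabla\mathsf b)$ that vanish at $(1,0)$. The Lichnerowicz formula gives $\|\nabla u\|\le C(\|Au\|+\|u\|)$, and (E1) follows.

The last theorem needs no assumption at infinity. Let $W$ be a field supported in a slab, and let $c$ be an inextendible, affinely parametrised null geodesic. Write
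$$W_c=\int W(c(s))\,ds,$$
with all values parallel transported to $c(0)$. For a function $f$, the vector $(\nabla f)_c$ is orthogonal to $\dot c(0)$, because $\int(f\circ c)'ds=0$. It therefore has a real length $|Y|=\sqrt{-g(Y,Y)}$.

Take $B=0$ and choose:

- a smooth $f\ge0$, supported in a slab, with $f_c>0$ for every $c$;
- a complex measure $\varphi$ with compact support in $I$ and $\int d\varphi=1$;
- a real function $w\in C^\infty(M)$.

Put $m_\varphi=\operatorname{Re}\int m\,d\varphi(m)$ and define
$$\mathcal R\psi=\int R_{m+w}\psi\,d\varphi(m),\qquad (\psi,\mathfrak s_f\phi)=\int_Mf\,\overline{\mathcal R\psi}\,\mathcal R\phi . \tag{4}$$
For $w=0$ this is the Drago–Murro form with a cutoff. If also $\varphi=\delta_\alpha$, it is the Fewster–Lang form. In all cases the field being quantised has the constant mass $\alpha$.

**Theorem C.** On every $M$, (4) defines a symmetric operator on $\mathrm{Sol}_\alpha$, which is bounded if $fN$ is bounded. Consider the state of any self-adjoint extension, and put
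$$\Delta(c)=2\big((m_\varphi+w)f\big)_c-\big|(\nabla f)_c\big| .$$

1. If $\Delta(c)>0$ for all $c$, the state is Hadamard.
2. If $n\ge4$ and $\Delta(c)<0$ for some $c$, the state is not Hadamard.
3. For every $f$ and $\varphi$ there is a $w$ for which part 1 applies. If $\Sigma$ is compact, then for every $f$ one can instead take $w=0$ and a suitable $\varphi\in C_c^\infty(I)$.

Taking $f=\theta(t)/N$, with $\theta\geq0$ a nonzero bump function, we obtain a bounded operator and a pure Hadamard state on every $M$. That Hadamard states exist is classical. What is new is that this construction produces them.

We do not claim that the states without cutoff are Hadamard on every spacetime. We also leave open the borderline case where $\Delta\ge0$ has a zero.

## 2. Proof of Theorem A

We treat the mass as momentum in an extra dimension. A related mass decomposition was derived for Schwarzschild in [FRö].

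For $\Psi\in\mathcal H^\infty$ put $\hat\Psi(\tau)=\int e^{im\tau}\psi_m\,dm$. Then $\hat\Psi(0)=p\Psi$ and $D\hat\Psi=-i\partial_\tau\hat\Psi$. On a slab, $\hat\Psi$ has compact spacetime support and is Schwartz in $\tau$.

The identity $\nabla_j(\bar\psi\gamma^j\phi)=i\,\overline{D\psi}\,\phi-i\,\bar\psi D\phi$ gives
$$\nabla_j\big(\overline{\hat\Psi}\gamma^j\hat\Phi\big)=-\partial_\tau\big(\overline{\hat\Psi}\hat\Phi\big).$$
Integrate over the slab and over $\tau>0$. The divergence theorem yields (2), with
$$(\Psi,Q_t\Phi):=\frac1{2\pi}\int_0^\infty(\hat\Psi(\tau),\hat\Phi(\tau))_t\,d\tau .$$
By Plancherel's theorem, the same expression integrated over all of $\mathbb R$ equals $(\Psi,\Phi)$. Hence $0\le Q_t\le1$ and $\|Q_b-Q_a\|\le1$. Dominated convergence gives the bound on $\langle\Psi,\Phi\rangle$.

Part 2 follows because $\|\iota\psi\|=\|\varphi\|_{L^2}\|\psi\|$.

Assume WMOP. Then $\langle\Psi,\Phi\rangle=(\Psi,\mathcal S\Phi)$, where $\|\mathcal S\|\le2\pi$ and $\mathcal S$ commutes with $T$. So $\mathcal S$ commutes with $\eta(T)$ for
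$$\eta(m)=\big((\|\phi_m\|+\varepsilon)/(\|\psi_m\|+\varepsilon)\big)^{1/2}.$$
Therefore
$$|(\Psi,\mathcal S\Phi)|\le2\pi\|\eta(T)\Psi\|\,\|\eta(T)^{-1}\Phi\|\le2\pi\int_I(\|\psi_m\|+\varepsilon)(\|\phi_m\|+\varepsilon)\,dm .$$
Letting $\varepsilon\to0$ gives SMOP. The converse is [FR, Corollary 4.3].

In Minkowski space with $B=0$ we have $P^{\rm in}_m=P^{\rm out}_m$. Formula (3), proved below, then shows that $2\pi$ is optimal. ∎

## 3. Microlocal tools

### 3.1 Two criteria

Consider the following condition on a bounded operator $X$ on $\mathcal H_\mu$:
$$\mathrm{WF}(X\psi)\subset\mathcal N_+,\qquad \mathrm{WF}((1-X)\psi)\subset\mathcal N_-\qquad\text{for all }\psi\in\mathcal H_\mu. \tag{H}$$
The first lemma is a form of the criterion in [SVW].

**Lemma 1.** An orthogonal projection $\Pi$ is Hadamard if and only if it satisfies (H).

*Proof.* For a test spinor $u$ supported in a chart, put $u_\xi=e^{ix\cdot\xi}u$. Then $(\Pi Ku_\xi,\psi)$ is a localised Fourier transform of $\Pi\psi$. By the uniform boundedness principle, the first inclusion in (H) is equivalent to rapid decay of
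$$\|\Pi Ku_\xi\|^2=\lambda^+(u_\xi,u_\xi)$$
in every closed cone $\Gamma$ such that $\operatorname{supp}u\times\Gamma$ misses $\mathcal N_+$. The same holds for $1-\Pi$, $\lambda^-$ and $\mathcal N_-$. So the Hadamard condition implies (H).

Conversely, assume (H). The norms $\|Ku_\xi\|$ are bounded in $\xi$. By Cauchy–Schwarz, every nonzero covector occurring in a point of $\mathrm{WF}'(\lambda^\pm)$ lies in $\mathcal N_\pm$. The two wave front sets are thus disjoint, so both lie in $\mathrm{WF}'(\lambda^++\lambda^-)$. This is the wave front set of the causal propagator, in which neither covector vanishes. ∎

**Lemma 2.** If $0\le X\le1$ satisfies (H), then $\Pi=1_{(1/2,1]}(X)$ is Hadamard.

*Proof.* The spectral theorem gives $\operatorname{Ran}\Pi\subset\operatorname{Ran}X$ and $\operatorname{Ran}(1-\Pi)\subset\operatorname{Ran}(1-X)$. Apply Lemma 1. ∎

### 3.2 Geometric optics

Identify $\Sigma$ with $\Sigma_0$. Write $\equiv$ for equality modulo smooth kernels. For $(x,\eta)\in T^*\Sigma\setminus0$, extend $\eta$ by $\eta(\nu)=0$ and put
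$$\ell_\pm=\nu\mp\eta^\sharp/|\eta|,\qquad \pi_\pm=\tfrac12\gamma(\ell_\pm)\gamma(\nu).$$
The $\pi_\pm$ are complementary projections onto $\ker\gamma(\ell_\pm)$, orthogonal for the positive product $\bar e\gamma(\nu)e'$. Let $c_\pm$ be the null geodesic through $x$ with $\dot c_\pm(0)=\ell_\pm$.

We use the standard parametrix for the Cauchy problem; see [Du, Chapter 5], [Hö, Chapters 25, 26] and, for bundles, [IS].

> Let $\Box$ be normally hyperbolic. Let $Fu$ solve $\Box Fu=0$ with $Fu|_\Sigma=A_0u$ and $i\nabla_\nu Fu|_\Sigma=A_1u$. Here $A_j$ is a differential operator of order at most $r+j$, with symbol $a_j$ in that order.
>
> Then $F=F^++F^-$, with $\mathrm{WF}'(F^\pm)\subset\mathcal N_\pm\times(T^*\Sigma\setminus0)$. The restriction $F^\pm(t)$ to $\Sigma_t$ is a properly supported classical Fourier integral operator of order $r$. It is associated with the null geodesic flow in $\mathcal N_\pm$ from $\Sigma$ to $\Sigma_t$. The construction is smooth in $t$ and in parameters entering the lower-order terms.
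>
> Suppose $\Box+\nabla^j\nabla_j$ has order zero. Then the principal symbol of $F^\pm(t)$ is $a_\pm=\frac12(a_0\pm a_1/|\eta|)$, followed by parallel transport along $c_\pm$, times a scalar half-density and Maslov factor depending only on $g$.

The Dirac solution operator $E_\mu$, with data on $\Sigma$, has this form. Take $\Box=(i\gamma^j\nabla_j+\mu)(D-\mu)$; then $r=0$ and $a_\pm=\pi_\pm$. If $B=0$, then $\Box+\nabla^j\nabla_j$ has order zero.

The kernels of $(D-\mu)E_\mu^\pm$ sum to zero and have disjoint wave front sets, so they are smooth. Put $P^\mu_\pm=E_\mu^\pm(0)$. These are pseudodifferential operators with principal symbols $\pi_\pm$ and sum $1$. Well-posedness of the Cauchy problem gives $E_\mu P^\mu_\pm\equiv E_\mu^\pm$. The same disjointness argument shows that $P_\pm^\mu$, modulo smoothing, depends only on $\mu$ in a slab around $\Sigma$.

Adjoints below refer to $\int_M\bar\psi\phi$ on $M$ and to the positive product on $\Sigma$. For $\theta\in C_c^\infty(\mathbb R)$ with $\int\theta=1$, put $\Theta=\theta(t)N^{-1}\gamma(\nu)$. Current conservation says that $E_\mu^*\Theta E_\mu=1$.

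**Lemma 3.** Let $W$ be a smooth endomorphism field supported in a slab. Let $F,F'$ be as above, of orders $r,r'$.

(a) $F^*WF'$ is a properly supported classical pseudodifferential operator of order $r+r'$.

(b) If both wave operators equal $-\nabla^j\nabla_j$ up to order zero, its principal symbol $\sigma$ satisfies
$$\bar e\,\gamma(\nu)\,\sigma\,e'=\sum_\pm\overline{a_\pm e}\;W_{c_\pm}\,a'_\pm e' .$$

(c) Modulo smoothing, the $P^\mu_\pm$ are symmetric projections. For $L=E_\mu^*WE_{\mu'}$ we have $P^\mu_\pm L\equiv LP^{\mu'}_\pm$.

*Proof.* The terms $(F^\pm)^*WF'^{\mp}$ are smoothing by the wave front calculus, since $\mathcal N_+\cap\mathcal N_-=\emptyset$. For fixed $t$, the form $\int_{\Sigma_t}\overline{F^\pm u}\,WF'^\pm v$ composes Fourier integral operators with inverse canonical transformations. It is therefore pseudodifferential. Integrating with $N\,dt$ proves (a).

In case (b), the principal symbol of this fixed-time form is
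$$\varrho_\pm(t)\,\overline{a_\pm e}\;W(c_\pm(s))\,a'_\pm e'.$$
Here $c_\pm(s)\in\Sigma_t$, the value of $W$ is transported to $x$, and the scalar $\varrho_\pm$ depends only on the geometry.

To find $\varrho_\pm$, take $F=F'=E_0$ with $B=0$, and $W=\gamma(\nu)$. The form is then independent of $t$ modulo smoothing. For $e\in\operatorname{Ran}\pi_\pm$, the Clifford relations give $\bar e\gamma(v)e=g(\ell_\pm,v)\,\bar e\gamma(\nu)e$. Hence $\varrho_\pm\,g(\dot c_\pm,\nu)=1$, that is, $\varrho_\pm N\,dt=ds$. This proves (b).

For (c), the smoothness of the cross terms gives $(P^\mu_\mp)^*LP^{\mu'}_\pm\equiv0$. Taking $L=E_\mu^*\Theta E_\mu=1$ yields $P_\pm\equiv P_\pm^*P_\pm$. Hence $P_\pm^*\equiv P_\pm\equiv P_\pm^2$. For general $L$ it follows that $LP^{\mu'}_\pm\equiv P_\pm^\mu LP^{\mu'}_\pm\equiv P^\mu_\pm L$. ∎

For a family bounded in $L^2_{\rm loc}(M)$, define its *uniform wave front set* by requiring the usual Fourier decay uniformly over the family.

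**Lemma 4.** Let $\psi_a\in\mathcal H_{\mu_a}$ have bounded norms, with the $\mu_a$ in a smooth, compactly parametrised family. If the uniform wave front set of $(\psi_a)$ misses $\mathcal N_-$ over some open slab, then it is contained in $\mathcal N_+$ everywhere. The same holds with the signs exchanged.

*Proof.* Let $u_a$ be the Cauchy data, and support $\Theta$ in that slab. Modulo families bounded in $C^\infty$,
$$P_-u_a=P_-^*E^*\Theta\psi_a=(E^-)^*\Theta\psi_a .$$
The last family is bounded in $C^\infty$ by the hypothesis. So $\psi_a=E^+u_a$ modulo a family bounded in $C^\infty(M)$. ∎

## 4. Proof of Theorem B

We treat the future end; the past end is treated in the same way. All constants are uniform in $m\in I$.

Put $H=H_0(t)+m\gamma^0$ and $H_\infty=A+m\gamma^0$. Since $H_\infty^2=A^2+m^2$, we can define $G=HH_\infty^{-1}$. Choose $t_0$ so large that $\|G-1\|\le\frac12$ and $\|V\|\le m_0$ for $t\ge t_0-1$.

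Using a smooth cutoff of $H_0-A$, alter $H_0$ for $t<t_0$ so that it equals $A$ for $t\le t_0-1$. Now $\|G-1\|\le\frac12$ on $\mathbb R$. All derivatives of $G^{\pm1}$ of positive order are bounded and integrable.

The operator $H(t)$ is self-adjoint on $\mathfrak h^1$. It has a unitary propagator $U(t)$ from $t_0$ to $t$ that preserves $\mathfrak h^1$ [RS, Theorems X.12, X.70]. For $t\ge t_0$ this is the Dirac evolution. Identify $\mathcal H_m$ with $\mathfrak h$ through the data at $t_0$.

### Step 1. The asymptotic projection

Put $J(t)=U^*H^{-1}U$. In the strong sense,
$$J'=-J\,U^*H'H^{-1}U .$$
The coefficient has integrable norm. Hence $J(t)=H(t_0)^{-1}C(t)$, where $C(t)$ and $C(t)^{-1}$ are uniformly bounded and converge in norm.

It follows that $J_m=\lim_{t\to\infty}J(t)$ is self-adjoint and injective, with range $\mathfrak h^1$. Inverting $J(t)$ gives
$$\sup_t\|U(t)u\|_{\mathfrak h^1}\le C\|u\|_{\mathfrak h^1}. \tag{5}$$
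Also $U^*H_\infty^{-1}U\to J_m$ in norm. Since $0$ is not an eigenvalue of $J_m$, the spectral projections converge strongly [RS, Theorem VIII.24]:
$$P_m^{\rm out}:=\operatorname*{s-lim}_{t\to\infty}U^*1_{(0,\infty)}(H_\infty)U=1_{(0,\infty)}(J_m).$$
Each $J(t)$ is norm continuous in $m$, and the convergence to $J_m$ is uniform. By the same theorem, $P^{\rm out}_m$ is strongly continuous in $m$.

### Step 2. Absolute convergence

Let $\Psi\in\mathcal H^\infty$ and $\Xi=i\partial_t\Psi=H\Psi$. Then $(i\partial_t-H)\Xi=iH'\Psi$.

On $L^2(\mathbb R_m;\mathfrak h)$, the variable $\tau$ of Section 2 is the operator $i\partial_m$. Let $q=1_{(0,\infty)}(\tau)$. The calculation of Section 2, now with a source, gives
$$2\pi\frac d{dt}(\Xi,q\Psi)=(p\Xi,\gamma^0p\Psi)+2\pi(H'\Psi,q\Psi).$$
By (5) and (E1), uniformly in $b\geq t_0$,
$$\Big|\int_{t_0}^b(p\Xi,\gamma^0p\Psi)\,dt\Big|\le C\|\Psi\|\,\|\Psi(t_0)\|_{L^2(I;\mathfrak h^1)}. \tag{6}$$
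Next, $(H_0+m\gamma^0)\gamma^0+\gamma^0(H_0+m'\gamma^0)=m+m'+V$. Therefore
$$2\operatorname{Re}(p\Xi,\gamma^0p\Psi)=2\operatorname{Re}(pT\Psi,p\Psi)+(p\Psi,Vp\Psi). \tag{7}$$
Apply (6) and (7) to $e^{-rT}\Psi$ for $r\ge0$. The function $y(r)=\int_{t_0}^b\|pe^{-rT}\Psi\|^2dt$ then satisfies
$$-y'(r)\le C_\Psi e^{-2m_0r}+m_0\,y(r),$$
with $C_\Psi$ independent of $b$. For fixed $b$ we have $y(r)=O(e^{-2m_0r})$. Multiplying by $e^{m_0r}$ and integrating gives $y(0)\le C_\Psi/m_0$.

So $p\Psi$ is square integrable on each end. Between the ends it has compact support. Hence every integral $\langle\Psi,\Phi\rangle$ converges absolutely.

### Step 3. The signature operator

We use an asymptotic velocity argument, as in scattering theory [DG]. Differentiating the Dirac equation in $m$ gives
$$\frac d{dt}U^*\tau U\Psi=U^*\gamma^0U\Psi\qquad(\Psi\in\mathcal H^\infty).$$
We have $[H,\gamma^0H^{-1}]=(2m+V)H^{-1}-2\gamma^0$. Both $V$ and $(H^{-1})'$ tend to zero in norm. Hence
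$$U^*\gamma^0U=mJ(t)+\frac i2\frac d{dt}\big(U^*\gamma^0H^{-1}U\big)+o(1).$$
Let $Z_t=t^{-1}U^*\tau U$, which is self-adjoint on $L^2(\mathbb R;\mathfrak h)\supset\mathcal H$. Let $Z=\int_I^\oplus mJ_m\,dm$. Integrating the last display shows that $Z_t\Psi\to Z\Psi$ on $\mathcal H^\infty$.

For nonreal $z$ it follows that $(Z_t-z)^{-1}(Z-z)\Psi\to\Psi$. Since $Z$ is bounded and self-adjoint, $(Z-z)\mathcal H^\infty$ is dense in $\mathcal H$. The resolvents thus converge strongly on $\mathcal H$, and the spectral measures of each vector in $\mathcal H$ converge weakly.

The limiting measure has no atom at $0$, because $Z$ is injective. Therefore, as $t\to+\infty$,
$$(\Psi,Q_t\Psi)=(\Psi,1_{(0,\infty)}(Z_t)\Psi)\longrightarrow\int(\psi_m,P_m^{\rm out}\psi_m)\,dm .$$
At the past end, division by $t$ reverses the sign, and the limit is given by $1-P_m^{\rm in}$. Together with (2), Step 2 and polarisation, this proves SMOP and (3).

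### Step 4. A regularity lemma

Let $\mathcal W$ denote the smooth functions on $\mathbb R$ all of whose derivatives, including the zeroth, are integrable in norm.

**Lemma 5.** Let $L\in\mathcal W$ take values in $\mathcal L(\mathfrak h)$, and let $r\in\mathcal W$ take values in $\mathfrak h$. The problem
$$(i\partial_t-H-L)v=r,\qquad v(+\infty)=0$$
has a unique mild solution. It is smooth with values in $\mathfrak h$. Each $\sup_t\|v^{(k)}\|$ is bounded in terms of finitely many $\mathcal W$-seminorms of $L$ and $r$.

*Proof.* The integral equation is
$$v(t)=i\int_t^\infty U(t)U(s)^*(Lv+r)(s)\,ds.$$
Iteration gives existence, uniqueness, continuity and the bound for $k=0$.

Put $\lambda=1+2\sup\|L\|$ and $\tilde H=H+L+i\lambda$. This operator is uniformly invertible from $\mathfrak h^1$ to $\mathfrak h$. By duality it is also uniformly invertible from $\mathfrak h$ to $\mathfrak h^{-1}=(\mathfrak h^1)^*$. Moreover $L_1=i\tilde H'\tilde H^{-1}\in\mathcal W$.

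Let $z$ be the mild solution for the pair
$$(L+L_1,\ \ ir'+i\lambda r-L_1r),$$
and set $\tilde v=\tilde H^{-1}(z-r)$. Since $z\in C(\mathfrak h)\cap C^1(\mathfrak h^{-1})$, we have $\tilde v\in C(\mathfrak h^1)\cap C^1(\mathfrak h)$. Differentiation gives
$$\tilde H\,i\tilde v'=iz'-ir'-L_1(z-r)=(H+L)z+i\lambda r=\tilde H(z-i\lambda\tilde v).$$
So $i\tilde v'=z-i\lambda\tilde v=(H+L)\tilde v+r$. Also $\tilde v(+\infty)=0$, and uniqueness gives $\tilde v=v$.

Thus $iv'=z-i\lambda v$, where $z$ solves a problem of the same kind. The assertion for order $k$, for all pairs $(L,r)$, therefore implies the assertion for order $k+1$. ∎

### Step 5. Outgoing solutions have positive frequency

Choose a smooth $0\le\chi\le1$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Let $\Lambda=\chi(i\partial_t)$. Write $\chi'(\omega)=i\int\kappa(s)e^{is\omega}ds$, with $\kappa$ Schwartz. Then
$$\Lambda\psi(t)=\int\kappa(s)\,\frac{\psi(t-s)-\psi(t)}s\,ds .$$
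The operator $\Lambda$ is bounded on $L^2$, and its kernel decays rapidly off the diagonal. So it maps bounded functions into $L^2_{\rm loc}$.

Let $u\in\mathfrak h^1\cap\operatorname{Ran}P^{\rm out}_m$ with $\|u\|\le1$. Put $\psi=U(\cdot)u$ and $v=\Lambda\psi$. By (5), $v$ is continuous and lies in $L^2_{\rm loc}(\mathfrak h^1)\cap H^1_{\rm loc}(\mathfrak h)$.

First, $v(+\infty)=0$. Indeed, by (5) and Duhamel's formula, $\psi(t-s)-e^{isH_\infty}\psi(t)$ is $O(|s|)$ uniformly in $t$. For fixed $s$ it tends to $0$ as $t\to\infty$. Dominated convergence gives $v(t)-\chi(H_\infty)\psi(t)\to0$. Finally $\chi(H_\infty)\psi(t)\to0$, because $u\in\operatorname{Ran}P_m^{\rm out}$.

Second, applying $\Lambda$ to $H_\infty\psi=G^{-1}i\psi'$ gives
$$(i\partial_t-H)v=r:=-G\,[\Lambda,G^{-1}]\,i\psi' .$$
The commutator acts by $\phi\mapsto\int \mathsf k(t,s)\phi(t-s)\,ds$, where
$$\mathsf k(t,s)=-\kappa(s)\int_0^1(G^{-1})'(t-\vartheta s)\,d\vartheta .$$
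All derivatives of $\mathsf k$ are integrable on $\mathbb R^2$. Integration by parts in $s$ removes every derivative from $\psi$. Since $\|\psi(t)\|\le1$, we get $\|r^{(k)}\|_{L^1}\le C_k$, independently of $\|u\|_{\mathfrak h^1}$.

Lemma 5 now gives
$$\sup_t\|\partial_t^k\Lambda\psi(t)\|\le C_k\qquad(k\ge0). \tag{8}$$
The space $J_m\operatorname{Ran}P_m^{\rm out}$ lies in $\mathfrak h^1$ and is dense in $\operatorname{Ran}P_m^{\rm out}$. So (8) holds on the whole unit ball of $\operatorname{Ran}P_m^{\rm out}$.

Let $\zeta$ be a test spinor in a chart $(t,x)$ with $t>t_0$. The functions $\zeta_\eta=e^{ix\cdot\eta}\zeta$ form a bounded set of $\mathfrak h$-valued Schwartz functions of $t$. Write
$$\int(e^{it\xi_0}\zeta_\eta,\psi)\,dt=\int(e^{it\xi_0}\zeta_\eta,\Lambda\psi)\,dt+\int\big((1-\Lambda)e^{it\xi_0}\zeta_\eta,\psi\big)\,dt .$$
Both terms decay rapidly as $\xi_0\to+\infty$, uniformly in $\eta$, $m$ and $u$. For the first term, use (8). For the second, $(1-\Lambda)e^{it\xi_0}\zeta_\eta$ decays rapidly in $L^1(\mathbb R;\mathfrak h)$, since $1-\chi$ vanishes on $(-\infty,-1]$.

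Now $\mathcal N_-\subset\{\xi_0>0\}$. By Lemma 4, the unit balls of $\operatorname{Ran}P_m^{\rm out}$, $m\in I$, have uniform wave front set in $\mathcal N_+$. Replacing $\chi(\omega)$ by $\chi(-\omega)$ gives the corresponding statement for $1-P_m^{\rm out}$ and $\mathcal N_-$. The same statements hold for $P_m^{\rm in}$.

### Step 6. Conclusion

By Step 5, $X_m=\frac12(P_m^{\rm in}+P_m^{\rm out})$ satisfies (H). Since $\mathcal S_m=4\pi(X_m-\frac12)$, Lemma 2 shows that the FP state is Hadamard.

For the mFP state, normalise $\|\varphi\|_{L^2}=1$. Then
$$\mathfrak s=4\pi(X-\tfrac12),\qquad X=\int|\varphi(m)|^2R_m^{-1}X_mR_m\,dm,\qquad 0\le X\le1 .$$
Fix $\psi\in\mathcal H_\alpha$. The family $X_mR_m\psi$ has uniform wave front set in $\mathcal N_+$. Apply Lemma 4 at late times to the interpolating masses $\tilde m$, and then at early times to the mass $\alpha$. It shows that the family $R_m^{-1}X_mR_m\psi$ has the same property.

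Integrating the uniform Fourier bounds gives $\mathrm{WF}(X\psi)\subset\mathcal N_+$. Likewise $\mathrm{WF}((1-X)\psi)\subset\mathcal N_-$. Lemma 2 completes the proof. ∎

## 5. Proof of Theorem C

On each slice, $\|\mathcal R\psi\|_t$ is at most $\|\psi\|$ times the total variation of $\varphi$. So (4) is bounded when $fN$ is bounded. From now on, identify solutions with their data on $\Sigma$.

### Step 1. The symbol

If $\Theta$ is supported at late times, then $R_\mu=E_\mu^*\Theta E_{\tilde\mu}$. By Lemma 3 this is a pseudodifferential operator of order $0$ whose principal symbol does not depend on the two masses. That symbol is therefore $1$. Since $\tilde\mu=\alpha$ near $\Sigma$, we also have $P_\pm^\mu R_\mu\equiv R_\mu P^\alpha_\pm$.

Let $F_\mu u$ solve
$$(D-\mu)(D+\mu)F_\mu u=0,\qquad F_\mu u|_\Sigma=0,\qquad i\nabla_\nu F_\mu u|_\Sigma=\gamma(\nu)u .$$
This operator has order $r=-1$, with $a_\pm=\pm\gamma(\nu)/(2|\eta|)$. Comparing Cauchy data gives $E_\mu=(D+\mu)F_\mu$. Integration by parts yields
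$$E_\mu^*fE_{\mu'}=F_\mu^*\big((\mu+\mu')f+i\gamma(\nabla f)\big)E_{\mu'} .$$
With $\mu=m+w$ and $\mu'=m'+w$, we have
$$\mathfrak s_f=\iint R_\mu^*\,E_\mu^*fE_{\mu'}\,R_{\mu'}\;d\bar\varphi(m)\,d\varphi(m').$$
By Lemma 3, $\mathfrak s_f$ is a properly supported classical pseudodifferential operator of order $-1$. It commutes modulo smoothing with $P_\pm:=P^\alpha_\pm$. Its principal symbol is
$$\sigma=\frac1{2|\eta|}\sum_\pm\pm\Big(2\big((m_\varphi+w)f\big)_{c_\pm}+i\gamma\big((\nabla f)_{c_\pm}\big)\Big)\pi_\pm . \tag{9}$$

Write $(\nabla f)_{c_\pm}$ as a multiple of $\ell_\pm$ plus a vector $y$ orthogonal to $\ell_\pm$ and $\nu$. Only $y$ contributes to (9). The operator $i\gamma(y)$ commutes with $\pi_\pm$, is Hermitian for the positive product, and has square $|(\nabla f)_{c_\pm}|^2$. Hence
$$\pm\sigma\ge\frac{\Delta(c_\pm)}{2|\eta|}\quad\text{on }\operatorname{Ran}\pi_\pm . \tag{10}$$
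If $n\ge4$, there is a unit vector $z$ orthogonal to $y$, $\ell_\pm$ and $\nu$. Then $\gamma(z)$ preserves $\operatorname{Ran}\pi_\pm$ and anticommutes with $\gamma(y)$. So the spectrum of $i\gamma(y)$ there is symmetric, and the lower bound in (10) is an eigenvalue.

### Step 2. Sufficiency

Let $\Pi$ be the positive spectral projection of a self-adjoint extension. For $k,\varepsilon>0$ and $v\in C_c^\infty$, the spectral theorem gives
$$k\|\Pi v\|\le\|\Pi(\varepsilon^{-1}\mathfrak s_f+k)v\| . \tag{11}$$
This is the only global information we need.

We use the semiclassical calculus [Z], with parameter $\varepsilon$ and symbols in $C_c^\infty(T^*\Sigma\setminus0)$, quantised with compactly supported kernels. For scalar $a$ put
$$d_\varepsilon(a)=\|\Pi P_-\mathrm{Op}_\varepsilon(a)\|=O(1).$$
Choose such a symbol $0\le a'\le1$ that equals $1$ near $\operatorname{supp}a$. By (10) and compactness, there are $k,\delta>0$ such that $-k\le\sigma\le-2\delta$ on $\operatorname{Ran}\pi_-$ over $\operatorname{supp}a'$. Thus
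$$C_\varepsilon=\mathrm{Op}_\varepsilon\big(a'(\sigma+k)\pi_-\big)$$
has norm at most $k-\delta$ for small $\varepsilon$.

Comparing principal symbols gives
$$(\varepsilon^{-1}\mathfrak s_f+k)P_-\mathrm{Op}_\varepsilon(a)=P_-\mathrm{Op}_\varepsilon(a)\,C_\varepsilon+\varepsilon Z_\varepsilon ,$$
where $Z_\varepsilon$ is uniformly bounded and microsupported in $\operatorname{supp}a$. Modulo smoothing, $P_-$ is idempotent and commutes with $\mathfrak s_f$. Therefore, in operator norm,
$$Z_\varepsilon=P_-Z_\varepsilon+O(\varepsilon^\infty)=P_-\mathrm{Op}_\varepsilon(a')Z_\varepsilon+O(\varepsilon^\infty).$$
Now (11) gives
$$k\,d_\varepsilon(a)\le(k-\delta)\,d_\varepsilon(a)+C\varepsilon\,d_\varepsilon(a')+O(\varepsilon^\infty).$$
By induction on $j$, $d_\varepsilon(a)=O(\varepsilon^j)$ for every $a$ and every $j$.

Taking adjoints shows that $P_-^*\Pi u$, and hence $P_-\Pi u$, is smooth for every $u\in L^2(\Sigma)$. So $E_\alpha\Pi u$ equals $E_\alpha^+\Pi u$ up to a smooth function, and its wave front set lies in $\mathcal N_+$.

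The same argument applies to $(-\mathfrak s_f,\,1-\Pi,\,P_+)$. Lemma 1 proves part 1.

### Step 3. Failure of the Hadamard condition

Suppose $n\ge4$ and $\Delta(c)<0$. After reparametrisation, $c=c_+$ for some $(x,\eta)$. By Step 1 there are $k>0$ and a unit vector $e\in\operatorname{Ran}\pi_+$ with $\sigma e=-ke$.

Let $v_\varepsilon$ be normalised coherent states at $(x,\eta)$ with polarisation $e$, supported in a fixed compact set. Then
$$v_\varepsilon\rightharpoonup0,\qquad \|P_+^*v_\varepsilon-v_\varepsilon\|\to0,\qquad \|(\varepsilon^{-1}\mathfrak s_f+k)v_\varepsilon\|\to0 .$$
By (11), $\Pi v_\varepsilon\to0$.

Assume that $\Pi$ is Hadamard. For $u\in\operatorname{Ran}(1-\Pi)$, the distribution $E_\alpha^+u=E_\alpha u-E_\alpha^-u$ then has wave front set in both $\mathcal N_+$ and $\mathcal N_-$. So it is smooth, and $P_+(1-\Pi)$ maps $L^2$ into $C^\infty$.

By the closed graph and Rellich theorems, $\zeta P_+(1-\Pi)$ is compact for every $\zeta\in C_c^\infty(\Sigma)$. Take $\zeta=1$ on the supports of the $v_\varepsilon$ and apply the adjoint to $v_\varepsilon$. This gives $(1-\Pi)v_\varepsilon\to0$, which contradicts $\|v_\varepsilon\|=1$. Part 2 follows.

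### Step 4. Admissible data exist

Parametrise null geodesics by their directions at $\Sigma$. The ratio $|(\nabla f)_c|/f_c$ is continuous on this sphere bundle. Take a locally finite cover of $\Sigma$ by compact sets $K_j$, and let $C_j$ be the maximum of the ratio over $K_j$.

By global hyperbolicity, the sets $(J^+(K_j)\cup J^-(K_j))\cap\operatorname{supp}f$ are compact and form a locally finite family. Choose a smooth $w$ with $2(m_\varphi+w)>C_j$ on the $j$th set, for every $j$. Then $\Delta>0$ everywhere.

If $\Sigma$ is compact, the ratio is bounded, so $w=0$ works once $m_\varphi$ is large. A real, possibly sign-changing $\varphi\in C_c^\infty(I)$ can have integral $1$ and any prescribed first moment. This proves part 3. ∎

### Two consequences for the Fewster–Lang states

Take $w=0$ and $\varphi=\delta_\alpha$.

**Cosmological spacetimes.** Let $g=dt^2-a(t)^2h$, with $h$ any complete metric, and let $f=f(t)$. The plane spanned by $\partial_t$ and $\dot c$ is parallel along each null geodesic $c$. Thus $(\nabla f)_c$ lies in this plane. Being orthogonal to $\dot c$, it has length zero. So every such state is Hadamard. The case of constant $a$ and compact $\Sigma$ is [FL, Theorem 3.5].

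**Spatially varying cutoffs can fail.** In four-dimensional Minkowski space take $f=\theta(t)(2+\sin kx^1)$, with $\theta\ge0$ a nonzero bump function. Along $c(s)=(s,0,s,0)$ one finds $\Delta(c)=(4\alpha-|k|)\int\theta$. For $|k|>4\alpha$ the state is not Hadamard, although the cutoff is smooth and nonnegative.
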